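# Exact Conditions for Single Right-Handed Neutrino Dominance from U(1) Family Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the power counting of the see-saw mechanism with a $U(1)$ family symmetry broken by a vector-like pair of singlets, for arbitrary charges and any number $Z$ of right-handed neutrinos. An explicit formula gives the order, in the Wolfenstein parameter, of every minor of the light neutrino matrix. It yields necessary and sufficient conditions for single right-handed neutrino dominance. We then find all attainable orders of $\theta_{13}$ and of the mass ratios when the hierarchy is normal, the other two angles are large, and the solar pair is not quasi-degenerate. Either $\theta_{13}^2\gtrsim m_{\nu_2}/m_{\nu_3}$, or else $m_{\nu_1}/m_{\nu_2}\to\tan^2\theta_{12}$ and $\theta_{13}\gtrsim(m_{\nu_2}/m_{\nu_3})^{3/2}$. Every allowed pattern with $m_{\nu_1}\neq0$ already occurs for $Z=3$.

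## 1 Introduction

Oscillation experiments find two large lepton mixing angles and one small one. A global fit [1] gives $\sin^2\theta_{12}\approx0.31$, $\sin^2\theta_{13}\approx0.022$ and $\theta_{23}$ near $45^\circ$. For normal ordering the splittings are $\Delta m^2_{21}\approx7.5\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}\approx2.5\times10^{-3}$ eV$^2$. A hierarchical spectrum therefore has $m_{\nu_2}/m_{\nu_3}\approx0.17$, so states which mix strongly have quite different masses.

In the see-saw mechanism this is natural if one right-handed neutrino dominates the 23 block of the light mass matrix, since the block is then nearly of rank one. King [2] studied such single right-handed neutrino dominance (SRHND) with a $U(1)$ family symmetry [3, 4] which suppresses an operator of charge $q$ by $\lambda^{|q|}$. He assumed that the dominant singlet mixes little with the others, and obtained sufficient conditions on the charges for three textures of the heavy Majorana matrix. He observed that the singlet charges cancel from the see-saw when no exponent changes sign. Otherwise each assignment had to be examined separately.

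Several related results are known.

- Grossman, Nir and Shadmi [5] showed how light singlets can enhance a neutrino mass. Altarelli and Feruglio [6] gave charges for which the 23 subdeterminant is suppressed.
- For integer charges, Nir and Shadmi [7] showed that a non-pseudo-Dirac hierarchy $m_{\nu_2}/m_{\nu_3}$ with large mixing is an even power of $\lambda$, and a power of $\lambda^4$ when $Z=2$.
- King [8] searched by computer for $Z=3$ charges with a large solar angle. For $m_{\nu_2}/m_{\nu_3}\sim\lambda^2$ he found $\theta_{13}\sim\lambda$ in the diagonal and democratic textures, and also $\theta_{13}\sim\lambda^2$ in the off-diagonal one. He later estimated that $\theta_{13}\gtrsim m_{\nu_2}/m_{\nu_3}$ under sequential dominance [9].
- Later statistical studies treat selected models [10], neutral singlets [11], or three singlets with bounded charges [12].

As far as we know, two questions remain open:

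1. For arbitrary charges and arbitrary $Z$, what are the orders of the light masses, and exactly when does SRHND occur?
2. Which combinations of $\theta_{13}$ and the mass ratios can such a symmetry produce, and do further right-handed neutrinos add to them?

We answer the first in Sections 3 and 4. The general formula is Eq. (8), and the SRHND conditions are Eqs. (14) and (15). We answer the second in Section 5, for a normal hierarchy with two large angles and a solar pair that is not quasi-degenerate.

Expressing generic leading exponents through an assignment problem is a known technique [13]. The new ingredient is an explicit solution of the assignment problem posed by the see-saw, in which doublets cannot be paired with each other.

## 2 Z Right-handed Neutrinos with a U(1) Symmetry

We use the framework of [2], with canonically normalised fields. The doublets $L_i$ have charges $l_i$, into which the charge of $H_u$ is absorbed. The singlets $N^c_p$, $p=1,\dots,Z$, have charges $n_p$, and their masses come from a field $\Sigma$ of charge $\sigma$. In terms of
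$$a_i=l_i-\sigma/2,\qquad x_p=n_p+\sigma/2,$$
the neutrino Yukawa, heavy Majorana and charged lepton matrices are
$$Y_{ip}=y_{ip}\lambda^{|a_i+x_p|},\qquad M_{pq}=w_{pq}\lambda^{|x_p+x_q|},\qquad Y^e_{ij}=y^e_{ij}\lambda^{|a_i-\xi_j|}.\tag{1}$$
The $\xi_j$ encode the charges of $E^c_j$ and $H_d$. All charges are arbitrary rational numbers, and reversing all their signs changes nothing. In units of $\langle H_u\rangle^2/\langle\Sigma\rangle$ the light matrix is
$$m=YM^{-1}Y^T=V_\nu\,{\rm diag}(m_{\nu_1},m_{\nu_2},m_{\nu_3})\,V_\nu^T,\qquad m_{\nu_1}\le m_{\nu_2}\le m_{\nu_3}.\tag{2}$$
The mixing matrix is $U=V_e^\dagger V_\nu$, where $V_e$ diagonalises $Y^eY^{e\dagger}$.

The coefficients $y_{ip}$, $w_{pq}=w_{qp}$ and $y^e_{ij}$ are independent complex numbers. All our statements concern the limit $\lambda\to0$ with the coefficients fixed outside a set of measure zero. This is what we mean by the absence of tuning.

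We write $X\sim\lambda^e$, or ${\rm ord}\,X=e$, if $|X|/\lambda^e$ has a finite non-zero limit. We write $X\lesssim X'$ if $X/X'$ is bounded. By Rellich's theorem, a Hermitian matrix analytic in a real parameter has analytic eigenvalues and orthonormal eigenvectors [14]. Applying it in a fractional power of $\lambda$ shows that all masses and mixing elements have a definite order.

The products $m_{\nu_3}$, $m_{\nu_3}m_{\nu_2}$ and $m_{\nu_3}m_{\nu_2}m_{\nu_1}$ are the norms of the matrices of $1\times1$, $2\times2$ and $3\times3$ minors of $m$. Each therefore has the order of the largest minor of that size.

We also have
$${\rm ord}\,U_{\alpha k}=\min_i\left[{\rm ord}\,(V_e)_{i\alpha}+{\rm ord}\,(V_\nu)_{ik}\right].\tag{3}$$
Indeed, rephasing the rows of $y_{ip}$ gives independent phases to the three terms of $U_{\alpha k}$. Their leading coefficients can then cancel only on a set of measure zero.

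## 3 Wolfenstein Expansion of the See-Saw

For two sets $I,J$ of $k\le Z$ doublets, define
$$F(I;J)={\rm ord}\det m_{IJ},\qquad F(I)=F(I;I).$$
Thus $F(3)$ is the order of $m_{33}$, and $F(23)$ is the order of the 23 subdeterminant. Minors with $k>Z$ vanish.

### 3.1 Minors as Matchings

We start from
$$\det\begin{pmatrix}0&Y_I\\ Y_J^T&M\end{pmatrix}=(-1)^k\det M\,\det m_{IJ},\tag{4}$$
where $Y_I$ consists of the rows of $Y$ in $I$.

No terms cancel in the expansion of the left side. To see this, draw an arrow from the row field to the column field of each factor in a term. The result consists of cycles and of paths from $I\setminus J$ to $J\setminus I$. The monomial in $y,w$ fixes this graph up to reversal of cycles, and reversing a cycle preserves the sign of the term.

Now place the row of a field of charge $q$ at the point $q$ of the real line, and its column at $-q$. By Eq. (1), the exponent of a non-zero entry is the distance between its row and its column. The order $C(I;J)$ of the left side of Eq. (4) is therefore the least total length of a matching of rows to columns in which no doublet row meets a doublet column.

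We use a classical fact [15]. Two finite sets of equal size on a line, counted with multiplicity, are matched most cheaply in increasing order. The cost is $\int|A(t)-B(t)|\,dt$, where $A(t)$ and $B(t)$ count their points to the right of $t$.

Define
$$P(t)=\#\{p:x_p>t\},\qquad Q(t)=\#\{p:-x_p>t\},\qquad D=P-Q.\tag{5}$$
Values at jumps are ignored throughout. The function $D$ is even. The classical fact gives ${\rm ord}\det M=\int|D|\,dt$, so
$$F(I;J)=C(I;J)-\int|D|\,dt.$$

### 3.2 Arbitrary Charges

The doublets enter through two further step functions,
$$f_I(t)=Q(t)-\#\{i\in I:a_i>t\},\qquad g_J(t)=P(t)-\#\{j\in J:-a_j>t\}.\tag{6}$$
Both equal $Z-k$ far to the left and $0$ far to the right. For each integer $n$ let
$$d_n=\min_{-\infty\le z\le\infty}\Big({\rm len}\{t<z:\ f_I<n,\ g_J<n\}+{\rm len}\{t>z:\ f_I\ge n,\ g_J\ge n\}\Big),\tag{7}$$
where len denotes length. Only finitely many $d_n$ are non-zero, and each is found by comparing the jump points of $f_I$ and $g_J$ together with $z=\pm\infty$.

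Our main formula is
$$\boxed{\,F(I;J)=\int_{-\infty}^{\infty}\big(|f_I-g_J|-|D|\big)\,dt+2\sum_n d_n\,}\tag{8}$$
It holds for all charges and all $Z\ge k$, with no assumption on the texture of $M$. Together with Section 2, it gives the orders of all three light masses.

To derive it, note that an allowed matching contains exactly $Z-k$ singlet–singlet pairs. Cut each of them at a point $z_s$ between its ends. At the same total cost, we obtain two unrestricted matchings:

- one of $\{a_i\}_{i\in I}\cup\{z_s\}$ with $\{-x_p\}$;
- one of $\{x_p\}$ with $\{-a_j\}_{j\in J}\cup\{z_s\}$.

Conversely, for any points $z_s$, two such matchings can be glued at the $z_s$. This gives an allowed matching, whose cost is no greater by the triangle inequality. With $\Pi(t)=\#\{s:z_s>t\}$, it follows that
$$C(I;J)=\min_\Pi\int\big(|\Pi-f_I|+|\Pi-g_J|\big)\,dt.\tag{9}$$

We minimise one level at a time, dropping the subscripts on $f$ and $g$. Let $\Pi$ be any real non-increasing function, and write $[\,\cdot\,]$ for the indicator of a condition. Then
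$$|\Pi-f|=\int\big|[\Pi>h]-[f>h]\big|\,dh.$$
For $n-1<h<n$ we have $[f>h]=[f\ge n]$, and $[\Pi>h]=[t<z]$ for some $z$. Moreover
$$\begin{aligned}\big|[t<z]-[f\ge n]\big|+\big|[t<z]-[g\ge n]\big|={}&\big|[f\ge n]-[g\ge n]\big|\\&+2[t<z][f,g<n]+2[t>z][f,g\ge n].\end{aligned}$$
Integrating over $t$ and $h$ shows that the integral in Eq. (9) is at least $\int|f-g|\,dt+2\sum_n d_n$.

It remains to attain this bound. By the behaviour of $f$ and $g$ at infinity, a minimiser $z_n$ in Eq. (7) is $+\infty$ for $n\le0$, is $-\infty$ for $n>Z-k$, and is finite otherwise. Take the $Z-k$ finite minimisers as the cutting points. Then
$$\Pi-f=\sum_n\big([t<z_n]-[f\ge n]\big),$$
and likewise for $g$. The triangle inequality shows that this $\Pi$ attains the bound, which proves Eq. (8).

The argument also shows that Eq. (9) remains true when $\Pi$ ranges over all real non-increasing functions.

### 3.3 Doublet Charges of One Sign

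Put $c=(Z-k)/2$. Eq. (6) gives the reflection property $f_I(-t)=2c-g_I(t)$. Define
$$H(f,g)=\inf_\Pi\int_0^\infty\big(|\Pi-f|+|\Pi-g|\big)\,dt,$$
where $\Pi$ is non-increasing on $t>0$ and $\Pi\le c$.

Two such functions $\Pi_1,\Pi_2$ can be joined into a non-increasing function on the whole line, by using $\Pi_1(t)$ for $t>0$ and $2c-\Pi_2(-t)$ for $t<0$. This gives the first of the relations
$$C(I;J)\le H(f_I,g_J)+H(f_J,g_I),\qquad C(I;I)=2H(f_I,g_I).\tag{10}$$
For the second, the integral in Eq. (9) with $I=J$ is convex in $\Pi$ and invariant under $\Pi(t)\to2c-\Pi(-t)$. Averaging a minimiser with its image gives an invariant minimiser, which obeys $\Pi\le c$ for $t>0$.

Suppose now that $a_i\ge0$ for all $i\in I$. The singlet charges remain arbitrary. For $t>0$ let
$$A(t)=\#\{i\in I:a_i>t\},\qquad N(t)=\#\{p:|x_p|<t\}=Z-P-Q.$$
Then $f_I=Q-A$ and $g_I=P$.

The function $\Pi=\min(P,c)$ is non-increasing, and at every $t$ it minimises the integrand of $H$ subject to $\Pi\le c$. The minimum value is $\max(|f_I-g_I|,\,f_I+g_I-2c)$. Therefore
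$$F(I)=2\int_0^\infty\Big\{\max\big(|D+A|,\ k-A-N\big)-|D|\Big\}\,dt.\tag{11}$$
If all the $a_i$ in $I$ are non-positive, the same formula applies after reversing every charge.

### 3.4 An Inequality

For all charges and all $Z$, an off-diagonal entry is never parametrically smaller than the geometric mean of the corresponding diagonal entries:
$$|m_{ii}\,m_{jj}|\lesssim|m_{ij}|^2.\tag{12}$$
By Eq. (10), it suffices to show that
$$H(f_i,g_j)+H(f_j,g_i)\le H(f_i,g_i)+H(f_j,g_j).\tag{13}$$

If $a_i,a_j\ge0$, then $g_i=g_j$ on $t>0$. If $a_i,a_j\le0$, then $f_i=f_j$ there. In both cases Eq. (13) is an equality.

If $a_i>0>a_j$, then $f_i\le f_j$ and $g_j\le g_i$ on $t>0$. Let $\Pi_i$ and $\Pi_j$ be minimisers for the two terms on the right of Eq. (13). Their pointwise minimum $\Pi_-$ and maximum $\Pi_+$ are also admissible. Since matching in increasing order is cheapest,
$$|\Pi_--f_i|+|\Pi_+-f_j|\le|\Pi_i-f_i|+|\Pi_j-f_j|,$$
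$$|\Pi_--g_j|+|\Pi_+-g_i|\le|\Pi_j-g_j|+|\Pi_i-g_i|.$$
Adding and integrating proves Eq. (13).

Equality of the two symmetry-breaking VEVs is not essential. For unequal VEVs, each exponent $|q|$ becomes $\alpha|q|+\beta q$ with $|\beta|<\alpha$. The linear terms factor out of $Y$ and $M$, so
$$F(I;J)\to\alpha F(I;J)+\beta\Big(\sum_{i\in I}a_i+\sum_{j\in J}a_j\Big),$$
and Eq. (12) still holds.

## 4 Exact Conditions for SRHND

### 4.1 The General Criterion

By SRHND with large mixing we mean that the 23 block is, to leading order, a rank-one matrix whose entries all have the same order. This certainly holds if one singlet dominates the block and couples comparably to $L_2$ and $L_3$.

Conversely, such a block always comes from one combination of singlets. Take the vector $M^{-1}Y_3^T$, and complete it to a basis with vectors orthogonal to it in the bilinear form $M$. This combination has Majorana entry $m_{33}$ and Yukawa couplings $m_{i3}$. Its exchange contributes $m_{i3}m_{j3}/m_{33}$, which is the leading block. We do not require the combination to be a heavy mass eigenstate.

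The remaining singlets contribute only $(m_{22}m_{33}-m_{23}^2)/m_{33}$, in the 22 position of the block. Hence SRHND with large mixing occurs if and only if
$$F(2)=F(3),\qquad \Delta_{23}\equiv F(23)-2F(3)>0,\tag{14}$$
with $F$ given by Eq. (8). The ratio of the two masses of the block is then of order $\lambda^{\Delta_{23}}$. This includes the case $l_2\ne l_3$.

### 4.2 Equal Doublet Charges

In the standard case $l_2=l_3$, the first condition is automatic. Choose the overall sign of the charges so that $a=a_2=a_3\ge0$, and put
$$r(t)=N+|D|=Z-2\min(P,Q).$$
For $k$ doublets of charge $a$, the integrand of Eq. (11) is $|D+k|-|D|$ when $t<a$, and $\max(0,k-r)$ when $t>a$. Subtracting twice the $k=1$ result from the $k=2$ result gives
$$\boxed{\,\Delta_{23}=4\,{\rm len}\{0<t<a:\ D(t)=-1\}+2\,{\rm len}\{t>a:\ r(t)=1\}\,}\tag{15}$$
SRHND occurs exactly when at least one of these two lengths is positive.

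There are thus only two sources of dominance, for any $Z$, and their exponents add.

- The first needs a range of $t<a$ over which the singlets with $|x_p|>t$ have an excess of exactly one negative charge. It generalises the enhancement mechanism of [5].
- The second needs all singlets but one to form pairs of opposite sign with $|x_p|>a$. It generalises the example of [6], and is absent for even $Z$. For $Z=2\nu+1\ge3$ and $x_1\le\dots\le x_Z$, it equals $2\max(0,\rho-a)$, where $\rho=\min(-x_\nu,x_{\nu+2})$.

Two examples from [2] provide checks. For $l_3=-1/2$, $n_p=(0,1)$, $\sigma=0$, reversing signs gives $a=1/2$ and $D=-1$ on $(0,1)$. The first term then gives $\Delta_{23}=2$. For $l_3=0$, $n_p=(1,-1,0)$, $\sigma=0$, we have $D=0$ and $\rho=1$, and the second term gives $\Delta_{23}=2$.

The conditions of [2] are not necessary. Take $l_3=0$, $n_p=(0,0,1)$, $\sigma=-1$. Then $a=1/2$ and $D=-1$ on $(0,1/2)$, so again $\Delta_{23}=2$. Here the dominant state is an order-one mixture of the two singlets of equal charge, a possibility excluded in [2].

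### 4.3 Even and Odd Numbers of Right-handed Neutrinos

Suppose that $l_2=l_3$ and that all exponents in $Y$ and $M$ are integers. Then $a$ and the $x_p$ lie either all in $\mathbb Z$ or all in $\mathbb Z+\frac12$.

The first set in Eq. (15) is a union of unit intervals, possibly together with $(0,\frac12)$ in the half-integer case. On that extra interval $P+Q=Z$, so $D=-1$ there requires odd $Z$. The second term also requires odd $Z$. Therefore
$$\Delta_{23}\in4\mathbb Z\quad\text{for every even }Z.\tag{16}$$
The block hierarchy $\lambda^2$ sought in [2] thus needs an odd number of right-handed neutrinos. For equal doublet charges, this extends the $Z=2$ obstruction of [2, 7] to all even $Z$.

## 5 Masses and Mixing Angles

We now allow arbitrary charges for all fields, including the charged leptons. Consider any model in which
$$\frac{m_{\nu_2}}{m_{\nu_3}}\sim\lambda^\Delta,\qquad \frac{m_{\nu_1}}{m_{\nu_2}}\sim\lambda^\eta,\qquad \theta_{13}\sim\lambda^\kappa,\qquad U_{e1},U_{e2},U_{\mu3},U_{\tau3}\sim1,\tag{17}$$
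with $0<\Delta<\infty$, $\kappa>0$ and $0\le\eta\le\infty$. We assume that the solar pair is not quasi-degenerate, meaning that $m_{\nu_1}/m_{\nu_2}$ does not tend to $1$.

We shall prove that one of the following holds:
$$\text{(I)}\quad\kappa\le\tfrac12\Delta,\qquad\qquad\text{(II)}\quad\tfrac12\Delta<\kappa\le\tfrac32\Delta\ \text{ and }\ \eta=0.\tag{18}$$
In case (II), with $m_{\beta\beta}=|\sum_km_{\nu_k}U_{ek}^2|$, we also have
$$m_{\beta\beta}\lesssim\lambda^{\kappa-\Delta/2}\,m_{\nu_2},\qquad \frac{m_{\nu_1}}{m_{\nu_2}}-\tan^2\theta_{12}\to0.\tag{19}$$
If the heaviest neutrino is a large mixture of two of the $L_i$, as in SRHND, case (II) sharpens to $\kappa\le\Delta$ and $m_{\beta\beta}\lesssim\theta_{13}^2m_{\nu_3}$.

Conversely, every rational triple $(\Delta,\kappa,\eta)$ allowed by Eq. (18), with $\eta$ finite, occurs for $Z=3$. Those with $\kappa\le\Delta$ occur with SRHND.

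### 5.1 The Heavy State and the Light Pair

Let $u$ be the third column of $V_\nu$. Since $m=m_{\nu_3}uu^T+O(m_{\nu_2})$, we can label the doublets so that $m_{33}\sim m_{\nu_3}$. Write
$$m=m_{33}\,vv^T+S,\qquad v_i=m_{i3}/m_{33}.\tag{20}$$
The vector $v$ is bounded, and $S$ is confined to the 12 block.

The entries of $S$ are $2\times2$ minors divided by $m_{33}$, so $\|S\|\lesssim m_{\nu_2}$. Since $m-S$ has rank one, also $\|S\|\ge m_{\nu_2}$. Thus $\|S\|\sim m_{\nu_2}$. The inequality (12) gives
$$S_{ii}=m_{ii}-m_{33}v_i^2\lesssim m_{\nu_3}|v_i|^2.\tag{21}$$

The equation $m\bar u=m_{\nu_3}u$ is equivalent to
$$m_{\nu_3}u_3=m_{33}\,v^T\bar u,\qquad u=u_3v+S\bar u/m_{\nu_3}.\tag{22}$$
In particular $u_3\sim1$ and $u=u_3v+O(\lambda^\Delta)$.

The two light states are described by $\mathcal Pm\mathcal P^T$, where $\mathcal P=1-uu^\dagger$. Since $\mathcal Pv=O(\lambda^\Delta)$, this matrix equals $\mathcal PS\mathcal P^T+o(m_{\nu_2})$.

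When $v_1\to0$, the light plane has the limiting orthonormal basis $L_1$ and $\gamma(L_2-\bar v_2L_3)$, where $\gamma=(1+|v_2|^2)^{-1/2}\sim1$. In this basis the light matrix is
$$\hat S=\begin{pmatrix}S_{11}&\gamma S_{12}\\ \gamma S_{12}&\gamma^2S_{22}\end{pmatrix}+o(m_{\nu_2}).\tag{23}$$

### 5.2 Bounds for Any Number of Right-handed Neutrinos

Let $\epsilon$ be the electron column of $V_e$. Since $U_{e2}\sim1$, there is an index $i$ with $\epsilon_i\sim1$ and $(V_\nu)_{i2}\sim1$. By Eq. (3), $u_i\lesssim\lambda^\kappa$.

If $v_i\gtrsim\lambda^{\Delta/2}$, then $u_i\sim v_i$ by Eq. (22), and case (I) holds. We may therefore assume $\kappa>\Delta/2$ and $v_i=o(\lambda^{\Delta/2})$. Then $i\ne3$, and we label it $1$.

Eq. (21) now gives $S_{11}=o(m_{\nu_2})$, and the other two entries of Eq. (23) are forced:

- If $S_{12}=o(m_{\nu_2})$, the state $\nu_2$ has no $L_1$ component in the limit, contrary to $(V_\nu)_{12}\sim1$. Hence $S_{12}\sim m_{\nu_2}$. Then $\det\hat S\sim m_{\nu_2}^2$, so $\eta=0$.
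- If $S_{22}=o(m_{\nu_2})$, the two light masses become equal, which we have excluded. Hence $S_{22}\sim m_{\nu_2}$.

A second use of Eq. (21) gives
$$v_2\gtrsim\lambda^{\Delta/2}.\tag{24}$$

It follows from Eq. (22) that $u_2\simeq u_3v_2$ and $m_{\nu_3}u_3\simeq m_{33}\bar u_3|v|^2$. The first component of the same equation then gives
$$u_1\sim v_1+\frac{S_{12}\,\bar v_2}{m_{33}|v|^2}\,\big(1+o(1)\big).$$
These two terms cannot cancel without tuning. Multiplying the second row of $y_{ip}$ by $\tau>0$ leaves $v_1$ fixed. At leading order it multiplies the other term by
$$\frac{\tau^2(1+|v_2|^2)}{1+\tau^2|v_2|^2},$$
which is strictly increasing in $\tau$. Cancellation therefore occurs for at most one $\tau$, and so only on a set of measure zero. We conclude that
$$\lambda^\kappa\gtrsim u_1\sim\max\big(|v_1|,\ \lambda^\Delta|v_2|\big).\tag{25}$$
With Eq. (24) this gives $\kappa\le3\Delta/2$. If $v_2\sim1$, as in SRHND, it gives $\kappa\le\Delta$.

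It remains to prove Eq. (19). We have shown that $v_i\lesssim u_i$ for each $i$, so Eq. (3) gives $\epsilon_iv_i\lesssim\lambda^\kappa$ for each $i$. In particular $S_{11}\lesssim m_{\nu_3}\lambda^{2\kappa}$ by Eq. (21), and $\epsilon_2\lesssim\lambda^\kappa/|v_2|$. Inserting Eq. (20) in $m_{\beta\beta}=|\epsilon^\dagger m\bar\epsilon|$, we obtain
$$m_{\beta\beta}\lesssim m_{\nu_3}\lambda^{2\kappa}+m_{\nu_2}\lambda^\kappa/|v_2|.$$
By Eq. (24) this is at most of order $\lambda^{\kappa-\Delta/2}m_{\nu_2}$. If $v_2\sim1$, then $\kappa\le\Delta$, and it is at most of order $\theta_{13}^2m_{\nu_3}$.

Finally, both $m_{\beta\beta}$ and $m_{\nu_3}U_{e3}^2$ are $o(m_{\nu_2})$. Hence $m_{\nu_1}U_{e1}^2+m_{\nu_2}U_{e2}^2=o(m_{\nu_2})$, which gives the sum rule in Eq. (19).

This subsection used only Eq. (12) and the absence of tuning, so its conclusions also hold for unequal VEVs.

### 5.3 Three Right-handed Neutrinos Suffice

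The three families in Table 1 cover all the triples in Eq. (18) with finite $\eta$. At $\Delta=\kappa=2$, family B reduces to the charges of [6].

| | Range | $(a_1,a_2,a_3)$ | $(x_1,x_2,x_3)$ | Parameters |
|---|---|---|---|---|
| A | $\eta>0,\ \kappa\le\frac\Delta2$ | $(b,\ b+\kappa,\ b+\kappa)$ | $(s,\ -b-\frac\kappa2,\ -b-\kappa)$ | $s=\frac{\Delta-2\kappa}4,\ b=s+\frac\eta4$ |
| B | $\eta=0,\ \kappa\le\Delta$ | $(s+\kappa,\ s,\ s)$ | $(-s,\ s+\frac\kappa2,\ -s-\frac\kappa2)$ | $s=\frac{\Delta-\kappa}4$ |
| C | $\eta=0,\ \Delta<\kappa\le\frac{3\Delta}2$ | $(\kappa,\ -\mu,\ 0)$ | $(0,\ \frac\Delta2,\ -\frac\Delta2)$ | $\mu=\kappa-\Delta$ |

*Table 1: Charges realising the allowed patterns. We set $\mu=0$ in families A and B.*

On $t>0$ the counting functions are as follows.

- **A:** $D=-1,-2,-1$ on the successive intervals with end points $0,\ s,\ b+\kappa/2,\ b+\kappa$, and $D=0$ beyond. The second argument of the maximum in Eq. (11) is never positive.
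- **B:** $D=-1$ on $(0,s)$ and $D=0$ beyond. Also $N=0,1,3$, with jumps at $s$ and $s+\kappa/2$.
- **C:** $D=0$. Also $N=1,3$, with a jump at $\Delta/2$.

Eq. (11) then gives Table 2, using $S_{ii}=\det m_{\{i,3\}}/m_{33}$ and $\det S=\det m/m_{33}$, where $\det S$ refers to the 12 block. The only exception is $\det m$ in family C, where the doublet charges have both signs. There we use $\det m=(\det Y)^2/\det M$. Matching in increasing order gives ${\rm ord}\det Y=\kappa-\mu=\Delta$ and ${\rm ord}\det M=0$.

| | $m_{33}$ | $m_{11}/m_{33}$ | $m_{22}/m_{33}$ | $S_{11}/m_{33}$ | $S_{22}/m_{33}$ | $\det S/m_{33}^2$ |
|---|---|---|---|---|---|---|
| A | $-2b-2\kappa$ | $2\kappa$ | $0$ | $\Delta$ | $\Delta$ | $2\Delta+\eta$ |
| B | $-2s$ | $2\kappa$ | $0$ | $\Delta+\kappa$ | $\Delta$ | $2\Delta$ |
| C | $0$ | $2\kappa$ | $2\mu$ | $2\kappa$ | $\Delta$ | $2\Delta$ |

*Table 2: Orders in $\lambda$ for the charges of Table 1.*

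In every row $S_{ii}\lesssim m_{ii}$. Combining $m_{33}v_i^2=m_{ii}-S_{ii}$ with Eq. (12) gives
$$v\sim(\lambda^\kappa,\lambda^\mu,1).$$
The identity $S_{12}^2=S_{11}S_{22}-\det S$ gives $S_{12}\sim\lambda^\Delta m_{33}$. The mass ratios are therefore those of Eq. (17).

In family A, the matrix (23) has rank one at leading order, with comparable entries. In families B and C its leading form is
$$\begin{pmatrix}0&X\\X&X'\end{pmatrix},\qquad X\sim X'.$$
In each case both light states have order-one $L_1$ components, and their mass ratio does not tend to $1$. Also, Eq. (22) gives $u_2\sim\lambda^\mu$ and $u_1\lesssim\lambda^\kappa$.

For the charged leptons take $\xi_3=(a_2+a_3)/2$. In family C this is the mechanism of [7] for generating the atmospheric angle. Place $\xi_2$ beyond $a_2$ and $a_3$, on the side away from $a_1$, and more than $\mu/2$ from both. Place $\xi_1$ much further out on the same side.

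The third column of $Y^e$ then dominates, so the $\tau$ is an order-one mixture of $L_2$ and $L_3$. The electron direction is orthogonal to the last two columns, up to corrections whose order can be made arbitrarily high by moving $\xi_1$. The $2\times2$ minors of those columns, evaluated by matching in increasing order, give
$$\epsilon\sim(1,\ \lambda^{\kappa+\mu},\ \lambda^\kappa).$$
By orthogonality the muon is also an order-one mixture of $L_2$ and $L_3$. Eq. (3) now yields $U_{e3}\sim\lambda^\kappa$ and $U_{e1},U_{e2},U_{\mu3},U_{\tau3}\sim1$. This proves the converse, and shows that all the bounds on $\kappa$ are sharp.

## 6 Conclusion

We have obtained the order of every minor of the see-saw matrix in the $U(1)$ framework of [2], for arbitrary charges and any number of right-handed neutrinos. The sufficient conditions for SRHND, previously derived texture by texture, are replaced by the necessary and sufficient condition (14). For equal doublet charges it reduces to the two lengths in Eq. (15).

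The same solution classifies the patterns in Eq. (17). A full hierarchy $m_{\nu_1}\ll m_{\nu_2}\ll m_{\nu_3}$ requires $\theta_{13}\gtrsim\sqrt{m_{\nu_2}/m_{\nu_3}}$. Within this framework, that strengthens the estimate of [9] and accounts for the pattern seen in the search of [8]. A parametrically smaller $\theta_{13}$ forces $m_{\nu_1}/m_{\nu_2}\to\tan^2\theta_{12}$ and suppresses $m_{\beta\beta}$. Such a suppression was known for particular textures [16]; here it follows for all charges and all $Z$.

The measured $\theta_{13}^2$ is about eight times smaller than $m_{\nu_2}/m_{\nu_3}$. If this factor is parametric, case (II) applies, and the sum rule gives $m_{\nu_1}\approx4$ meV. However, $\theta_{13}/\sqrt{m_{\nu_2}/m_{\nu_3}}\approx0.35$ is not very small, and order-one coefficients could blur the distinction between the two cases.

Our results concern leading powers of $\lambda$. Eq. (8) also covers inverted spectra and quasi-degenerate solar pairs, but we have not classified their mixing patterns. The examples in Table 1 establish attainability, and have not been required to reproduce the charged fermion masses or to cancel anomalies.
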